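\documentclass[a4paper,oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathit{HH}}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\aeff}{a^{\mathrm{eff}}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}

\title[Sharp cable approximation for myelinated axons]
{Sharp cable approximation for myelinated axons with arbitrary myelin conductivity}
\author{Claude}
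\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a three-dimensional model of a thin myelinated axon whose nodes of Ranvier are spaced at distance $\ve$. We prove that the transmembrane potential is within $O(\ve)$ of the solution of a nonlinear cable equation, uniformly in the myelin conductivity $\kappa\in[0,1]$, and that this order is optimal. No symmetry is required, and the classical Hodgkin--Huxley kinetics is allowed. The myelin conductivity enters through a single leak coefficient, which we compute asymptotically as an integral along the edge of the node. If the sheath meets the axon at a positive angle, the critical conductivity is $\ve^4$. If the contact is tangential of finite order, it is exponentially small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A myelinated axon is wrapped in a poorly conducting sheath, interrupted at regular intervals by the nodes of Ranvier. Ion channels at the nodes regenerate the nerve impulse, and the sheath limits the loss of current between them. A thinner or more conductive sheath can slow the impulse down or block it. One would therefore like to know how the shape and conductivity of the sheath enter a macroscopic model, and how accurate that model is.

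Since the work of Hodgkin and Huxley \cite{HH}, the standard macroscopic model has been a nonlinear cable equation. For myelinated fibres it was obtained by formal averaging in \cite{Ba}. The underlying three-dimensional problem, with a dynamic condition on the membrane, is analysed for a fixed geometry in \cite{Ve,MM}, and its homogenization for cardiac tissue is treated in \cite{PSC}.

The closest work to ours is that of Jerez-Hanckes, Pettersson and Rybalko \cite{JPR}. They consider a rotationally symmetric axon of period $\ve$, with a sheath of conductivity $\ve^4$ that meets the axon at positive angles. The gating equation has the form $\partial_tg=F(v)-\alpha g$ with $F$ Lipschitz. They prove convergence to a cable equation with an additional term $\overline\Lambda v$, and they compute $\overline\Lambda$ from the two contact angles. A perfectly insulating sheath is treated in \cite{JMPR1}. Bundles of axons with FitzHugh--Nagumo kinetics are homogenized in \cite{JMPR2} and, for random cross-sections, in \cite{PRR}. These are convergence theorems, and we know of no error estimate for the model.

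Here we prove an error estimate of the optimal order $\ve$. It holds for all myelin conductivities $\kappa\in[0,1]$ with one constant, in Lipschitz geometry, and for kinetics that include the original Hodgkin--Huxley model. We then find the leak coefficient for curved node edges and a general class of sheath profiles. The formula of \cite{JPR} becomes a special case, with a smaller remainder. It also turns out that the scaling $\ve^4$ is tied to a positive contact angle: a sheath with a cusp of finite order short-circuits the nodes whenever $\kappa$ is a power of $\ve$.

Several ideas are borrowed. From \cite{JPR} we take the use of a cell minimizer $\theta$ to join the inner and outer potentials. A square-root law for conduction through a high-contrast corner appears in Keller's work on checkerboards \cite{Ke}. Operator error estimates in homogenization go back to \cite{BS}, and we pass from resolvents to semigroups as in \cite{MS}. We also use periodic unfolding \cite{CDG}, the multiplier property of corrector gradients \cite{ZP}, and a comparison of potentials and currents in the manner of Prager and Synge \cite{PS}. The membrane equation has no maximum principle in general (see \cite{MM} for a substitute in smooth geometry). We obtain uniform bounds by combining Stampacchia's truncation with the Phragm\'en--Lindel\"of principle in the spectral parameter.

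Section~\ref{sec:setup} contains the model and the results. Uniform bounds are derived in Section~\ref{sec:apriori}, the leak coefficient is studied in Section~\ref{sec:aux}, and the error estimate and its optimality are proved in Section~\ref{sec:just}.

\section{Problem setup}\label{sec:setup}

Let $D\subset\rr^2$ be a bounded Lipschitz domain and $Q=\rr\times D$. The intracellular and extracellular media are disjoint open sets $Q_i,Q_e\subset Q$ with Lipschitz boundaries. They are $1$-periodic in $y_1$, and $\overline{Q_i}\subset Q$. The myelin and the nodes are
\[
Q_m=Q\setminus\overline{Q_i\cup Q_e},\qquad \cG=\partial Q_i\setminus\overline{Q_m}.
\]
Put $Y=(0,1)\times D$, $Y_l=Q_l\cap Y$ and $\Gamma=\cG\cap Y$. Throughout the paper we assume the following.
\begin{itemize}
\item[(G)] The sets $Y_i$, $Y_e$ and $Y\setminus\overline{Y_i}$ are connected Lipschitz domains. The plane $y_1=0$ meets $Q_i$ and $Q_e$, and it meets $\partial Q_i$ in a set of zero area. Finally, $\cG\ne\emptyset$ and $\overline\cG\ne\partial Q_i$.
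\end{itemize}
No regularity of $Q_m$ itself is needed. The conductivity $\sigma(y)$ equals fixed constants $\sigma_i,\sigma_e>0$ in $Q_i,Q_e$, and equals $\sigma_m=\kappa\in[0,1]$ in $Q_m$.

For $\kappa>0$, let $X$ be the space of functions that are $H^1$ on every bounded part of $Q\setminus\overline\cG$. For $\kappa=0$ the myelin is removed, and $Q_i\cup Q_e$ replaces $Q\setminus\overline\cG$ in this definition. We write $X_\per$ for the periodic functions in $X$, and $X_n$ for those vanishing outside $0<y_1<n$. The jump on $\cG$ is $[u]=u^i-u^e$, the difference of the inner and outer traces.

Let $\ve=L/n$ with $n\in\mathbf N$, and put $\Omega_\ve=(0,L)\times\ve D$, $\Gamma_\ve=\ve\cG\cap\Omega_\ve$ and $\sigma_\ve=\sigma(x/\ve)$. The potential $u_\ve$, its jump $v_\ve=[u_\ve]$ and the gating variables $g_\ve\in\rr^m$ satisfy, for $0<t<T$,
\begin{equation}\label{eq:micro}
\begin{aligned}
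&\operatorname{div}(\sigma_\ve\nabla u_\ve)=0&&\text{in }\Omega_\ve\setminus\overline{\Gamma_\ve},\\
&\ve\big(c_m\partial_tv_\ve+I_{ion}(v_\ve,g_\ve)\big)=-\sigma_i\partial_\nu u^i_\ve=-\sigma_e\partial_\nu u^e_\ve&&\text{on }\Gamma_\ve,\\
&\partial_tg_\ve=\HH(v_\ve,g_\ve),\qquad v_\ve|_{t=0}=0,\quad g_\ve|_{t=0}=G_0(x_1)&&\text{on }\Gamma_\ve .
\end{aligned}
\end{equation}
Here $c_m>0$ and $\nu$ points out of the axon. The flux vanishes on the lateral boundary, and $u_\ve=0$ for $x_1=0,L$. A \emph{bounded solution} has $u_\ve(t,\ve\,\cdot)\in X_n$ and bounded $v_\ve,g_\ve\in H^1(0,T;L^2(\Gamma_\ve))$. It satisfies the last line of \eqref{eq:micro} and, for a.e.\ $t$,
\begin{equation}\label{eq:weak}
\ve\int_{\Gamma_\ve}\big(c_m\partial_tv_\ve+I_{ion}(v_\ve,g_\ve)\big)[\phi]\,ds+\int_{\Omega_\ve}\sigma_\ve\nabla u_\ve\cdot\nabla\phi\,dx=0
\quad\text{whenever }\phi(\ve\,\cdot)\in X_n .
\end{equation}
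We use the normalized norm $\|v\|_\ve^2=(\ve|\Gamma|)^{-1}\int_{\Gamma_\ve}|v|^2ds$, for which $\|1\|_\ve^2=L$.

For $l=i,e$, let $N_l\in H^1_\per(Y_l)$ be the solution with zero mean of
\begin{equation}\label{eq:cell}
\int_{Y_l}(e_1+\nabla N_l)\cdot\nabla\phi\,dy=0,\qquad\phi\in H^1_\per(Y_l).
\end{equation}
Put $a_l=\sigma_l\int_{Y_l}|e_1+\nabla N_l|^2dy>0$ and
\[
p_i=\frac{a_e}{a_i+a_e},\qquad p_e=\frac{a_i}{a_i+a_e},\qquad \aeff=\frac1{|\Gamma|}\,\frac{a_ia_e}{a_i+a_e}.
\]
The \emph{leak coefficient} is
\begin{equation}\label{eq:lambda}
\lambda=\lambda(\kappa)=\min\Big\{\frac1{|\Gamma|}\int_Y\sigma|\nabla\theta|^2dy:\ \theta\in X_\per,\ \int_\Gamma[\theta]\,ds=|\Gamma|\Big\}.
\end{equation}
For $\Lambda\ge0$ we consider the cable problem
\begin{equation}\label{eq:cable}
\begin{aligned}
&c_m\partial_tV+I_{ion}(V,G)+\Lambda V=\aeff\partial^2_{x_1}V,\qquad\partial_tG=\HH(V,G),\\
&V(t,0)=V(t,L)=0,\qquad V(0,x_1)=0,\qquad G(0,x_1)=G_0(x_1).
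\end{aligned}
\end{equation}
Our hypotheses on the kinetics and the data are as follows.
\begin{itemize}
\item[(H1)] $I_{ion}$ and $\HH$ are locally Lipschitz on $\rr\times\rr^m$.
\item[(H2)] For every $B$ there is $B'$ with the following property. If $v$ is continuous and $|v|\le B$ on $[0,T']\subset[0,T]$, then every solution of $g'=\HH(v,g)$ with $g(0)\in[0,1]^m$ satisfies $|g|\le B'$ there.
\item[(H3)] $G_0\in C([0,L];[0,1]^m)$. Its modulus of continuity is denoted by $\omega$.
\item[(H4)] For every $\Lambda\ge0$, problem \eqref{eq:cable} has a solution on $[0,T]$ with $|V|,|G|\le B_0$, where $B_0$ does not depend on $\Lambda$.
\end{itemize}

\begin{remark}
Let $I_{ion}=\sum_jH_j(g)(v-v_{r,j})$, with $H_j\ge0$ on the range of the gates. Then the maximum principle for \eqref{eq:cable} gives $|V|\le\max_j|v_{r,j}|$, so (H4) follows from (H1)--(H3). This covers the kinetics of \cite{JPR}. It also covers the classical gates $\HH_j=\alpha_j(v)(1-g_j)-\beta_j(v)g_j$ with exponentially growing rates $\alpha_j,\beta_j\ge0$, since $[0,1]^m$ is then invariant. For the FitzHugh--Nagumo model, (H4) follows from the existence of large invariant rectangles.
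\end{remark}

Below, $C$ and $c$ are positive constants independent of $\ve$ and $\kappa$. Our main result is a single estimate for the whole range of conductivities.

\begin{theorem}\label{th:main}
Assume (G) and (H1)--(H4). There are $\ve_0,C>0$ such that, for all $\ve\le\ve_0$ and all $\kappa\in[0,1]$, problem \eqref{eq:micro} has a unique bounded solution, and $|v_\ve|+|g_\ve|\le C$. Let $(V,G)$ solve \eqref{eq:cable} with
\[
\Lambda=\Lambda_\ve:=\ve^{-2}\lambda(\kappa).
\]
Then, for $0\le t\le T$, we have $\|v_\ve(t)\|_\ve\le C/(1+\Lambda_\ve)$ and
\begin{equation}\label{eq:main}
\|v_\ve(t)-V(t)\|_\ve+\|g_\ve(t)-G(t)\|_\ve\le C\,\frac{\ve+\omega(\ve)}{\sqrt{1+\Lambda_\ve}} .
\end{equation}
\end{theorem}

For Lipschitz $G_0$ the error is $O(\ve)$. This order cannot be improved, even in the geometry of \cite{JPR}.

\begin{theorem}\label{th:sharp}
In the setting of Theorem~\ref{th:main}, let $\kappa=\kappa_\ve$ be such that $\Lambda_\ve\to\overline\Lambda<\infty$. Let $(v_0,g_0)$ solve \eqref{eq:cable} with $\Lambda=\overline\Lambda$. Put $\chi=p_iN_i+p_eN_e$ on $\Gamma$ and $\varrho^2=\min_{b\in\rr}|\Gamma|^{-1}\int_\Gamma|\chi-b|^2ds$. Then
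\[
\liminf_{\ve\to0}\ \ve^{-2}\int_0^T\|v_\ve-V\|_\ve^2\,dt\ \ge\ \varrho^2\int_0^T\!\!\int_0^L|\partial_{x_1}v_0|^2dx_1dt,
\]
and the same holds with $v_0$ in place of $V$. The right-hand side is positive if $I_{ion}(0,G_0)\not\equiv0$, $Q_i$ is a circular cylinder, and $Q_e$ is not invariant under all axial translations.
\end{theorem}

To compute $\lambda(\kappa)$ we need to describe the edge of the node. Suppose that, modulo the period, $\gamma=\overline{Q_i}\cap\overline{Q_e}\cap\overline{Q_m}$ is a finite union of disjoint simple closed $C^2$ curves. Let $s$ be arc length on $\gamma$, and let $(\rho,\varphi)$ be polar coordinates in the normal planes, relative to a $C^1$ frame. Suppose that for $0<\rho<2\rho_0$ the node is $\{\varphi=\psi_0\}$, and that $Q_i,Q_m,Q_e$ are the sectors
\[
\psi_0<\varphi<\psi_1,\qquad\psi_1<\varphi<\psi_2,\qquad\psi_2<\varphi<\psi_0+2\pi .
\]
The functions $\psi_j(s,\rho)$ are $C^1$ for $\rho>0$ and continuous up to $\rho=0$. Denote the openings of the three sectors by $\varphi_i,\varphi_m,\varphi_e$. We require:
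\begin{itemize}
\item[(E1)] $\varphi_i,\varphi_e\ge c$, $|\partial_s\psi_j|\le C$, and $|\psi_j(s,\rho)-\psi_j(s,0)|+\rho|\partial_\rho\psi_j|\le\eta(\rho)$, where $\eta(\rho)\ge\rho$ is nondecreasing and $\eta(0+)=0$;
\item[(E2)] $\varphi_m>0$ for $\rho>0$, $|\partial_s\varphi_m|\le C\varphi_m$, and $\varphi_m(s,\rho')\le C\varphi_m(s,\rho)$ for $\rho'<\rho$.
\end{itemize}
Three $C^2$ surfaces meeting at positive angles satisfy these conditions with $\eta=C\rho$. Cusps, for which $\varphi_m(s,0)=0$, are allowed. Fix $\rho_0<1$ small enough, depending only on the geometry, and define
\begin{gather}
S(s)=\Big(\frac1{\sigma_i\varphi_i(s,0)}+\frac1{\sigma_e\varphi_e(s,0)}\Big)^{-1},\qquad
\beta(s,\tau)=\min\Big\{1,\frac{\kappa}{\varphi_m(s,\rho_0e^{-\tau})}\Big\},\notag\\
K(s)=\min_{w(0)=1}\int_0^\infty\big(S(s)\,w'^2+\beta(s,\tau)\,w^2\big)d\tau,\qquad K_\kappa=\int_\gamma K(s)\,ds.\label{eq:K}
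\end{gather}

\begin{theorem}\label{th:edge}
Under (G), (E1) and (E2), we have $K_\kappa\to0$ and $|\Gamma|\lambda(\kappa)=(1+o(1))K_\kappa$ as $\kappa\to0$. If
\begin{equation}\label{eq:dini}
\int_0^{\rho_0}\eta(\rho)\,\frac{d\rho}\rho<\infty,
\end{equation}
then $|\Gamma|\lambda(\kappa)=K_\kappa+O(K_\kappa^2)$.
\end{theorem}

\begin{corollary}\label{cor}
Assume (G), (H1)--(H4), (E1) and (E2).
\begin{enumerate}[(i)]
\item \emph{Positive contact angle.} If $\varphi_m(s,0)>0$ on $\gamma$ and \eqref{eq:dini} holds, then
\begin{equation}\label{eq:wedge}
\lambda(\kappa)=\overline\Lambda\sqrt\kappa+O(\kappa),\qquad
\overline\Lambda=\frac1{|\Gamma|}\int_\gamma\Big(\frac{\varphi_m}{\sigma_i\varphi_i}+\frac{\varphi_m}{\sigma_e\varphi_e}\Big)^{-1/2}\Big|_{\rho=0}ds .
\end{equation}
\item \emph{Tangential contact.} If $\varphi_m\asymp\rho^r$ with $r>0$ and \eqref{eq:dini} holds, then
\[
\lambda(\kappa)=\frac{\overline\Lambda}{\log(1/\kappa)}+O\Big(\frac1{\log^2\kappa}\Big),\qquad\overline\Lambda=\frac r{|\Gamma|}\int_\gamma S\,ds .
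\]
\item \emph{Intermediate profiles.} If $\varphi_m\asymp|\log\rho|^{-r}$ with $r>0$, then $\lambda(\kappa)\asymp\kappa^{1/(2+r)}$.
\end{enumerate}
Take $\kappa=\ve^4$ in case (i) and $\kappa=\exp(-\ve^{-2})$ in case (ii), and let $(v_0,g_0)$ solve \eqref{eq:cable} with $\Lambda=\overline\Lambda$. Then
\[
\max_{0\le t\le T}\big(\|v_\ve-v_0\|_\ve+\|g_\ve-g_0\|_\ve\big)\le C(\ve+\omega(\ve)).
\]
\end{corollary}

In case (i), the leak term disappears if $\kappa\ll\ve^4$, and $v_\ve\to0$ if $\kappa\gg\ve^4$. In case (ii), every choice $\kappa=\ve^N$ gives $\|v_\ve\|_\ve=O(\ve^2|\log\ve|)$. In case (iii), the critical conductivity is $\ve^{4+2r}$, so every exponent above $4$ is critical for some sheath.

\begin{remark}
In the geometry of \cite{JPR}, $\gamma$ consists of two circles, $\varphi_i=\pi$ and $\varphi_e=\pi-\varphi_m$. Then \eqref{eq:wedge} gives the constant $\overline\Lambda$ of \cite[Theorem 2.1]{JPR}, with $b-a$ the length of the node. That paper normalizes by $\int_\Gamma[\theta]^2ds$ in \eqref{eq:lambda}. By Lemma~\ref{lm:cell}(a), the resulting eigenvalue lies between $\lambda/(1+C\lambda)$ and $\lambda$. Thus \eqref{eq:wedge} reduces their remainder $O((\delta|\log\delta|)^{3/2})$, where $\delta=\sqrt\kappa$, to $O(\delta^2)$.

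The formula for $\aeff$ printed in \cite{JPR} has an extra factor $1/|Y|$. It appears because, in the final passage to the limit, the volume terms are divided by $|Y|$ and the surface terms are not. The two formulas agree when $|Y|=1$.
\end{remark}

\begin{remark}
As in \cite{JPR}, the structure is periodic, the initial potential is zero, and $T$ is finite. Condition (E2) excludes a contact angle that vanishes on only part of a closed edge. Theorem~\ref{th:main} applies to such a sheath, but we do not compute the asymptotics of $\lambda$ for it.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

From now on we work in the variable $y=x/\ve$, and we rescale time so that $c_m=1$. We write $(\cdot,\cdot)_{\sigma,O}$ and $\|\cdot\|_{\sigma,O}$ for the product and norm of $L^2(O;\sigma\,dy)$, omitting $O$ when $O=Q$. Let $Y^k,Y_l^k,\Gamma^k$ be the translates of $Y,Y_l,\Gamma$ by $ke_1$, and put $\cG_n=\cG\cap\{0<y_1<n\}$. For $u\in X$ and $l=i,e$ define
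\[
u^l_k=\frac1{|\Gamma|}\int_{\Gamma^k}u^l\,ds,\qquad d_k=u^i_k-u^e_k,\qquad E_k=\|\nabla u\|_{\sigma,Y^k}.
\]

\begin{lemma}\label{lm:cell}
For $u\in X$ and $l=i,e$:
\begin{enumerate}[(a)]
\item $\|u-u_k^l\|_{H^1(Y_l^k)}+\|u^l-u^l_k\|_{L^4(\Gamma^k)}\le CE_k$;
\item $\sqrt\kappa\,\|u-u^e_k\|_{L^2(Y_m^k)}+\sqrt\kappa\,|d_k|\le CE_k$;
\item $|u^l_{k+1}-u^l_k|\le C(E_k+E_{k+1})$;
\item $\sqrt\lambda\,|d_k|\le C(E_k+E_{k+1})$.
\end{enumerate}
The minimum in \eqref{eq:lambda} is attained, and $c\kappa\le\lambda\le C$.
\end{lemma}

\begin{proof}
Part (a) combines the Poincar\'e and trace inequalities in $Y_l$. Part (c) follows from (a) by comparing traces on the common face of $Y_l^k$ and $Y_l^{k+1}$.

For $\kappa>0$, the Poincar\'e inequality in $Y\setminus\overline{Y_i}$ bounds the $H^1$ norm of $u-u_k^e$ on $Y^k\setminus\overline{Y_i^k}$ by $C\kappa^{-1/2}E_k$. The inner and outer traces of $u$ agree on $\partial Q_i\setminus\overline\cG$, which has positive area. Together with (a), this gives (b).

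By (a) and (b), the problem \eqref{eq:lambda} is coercive modulo constants, and $\lambda\ge c\kappa$. For the upper bound, test with $\phi\one_{Q_i}$, where $\phi$ is smooth, periodic, zero near $\partial Q_i\setminus\cG$, and has mean $1$ on $\Gamma$.

To prove (d), set
\[
\phi(y)=y_1u(y+ke_1)+(1-y_1)u(y+(k+1)e_1),\qquad y\in Y.
\]
Its traces at $y_1=0$ and $y_1=1$ agree, so it extends to an element of $X_\per$. By (a)--(c),
\[
\|u(\cdot+e_1)-u\|_{\sigma,Y^k}\le C(E_k+E_{k+1}).
\]
Hence $\|\nabla\phi\|_{\sigma,Y}$ satisfies the same bound. The mean of $[\phi]$ over $\Gamma$ is $d_k+O(E_k+E_{k+1})$. Now (d) follows from the definition of $\lambda$.
\end{proof}

Let $\|\cdot\|_p$ be the $L^p$ norm on $\cG_n$ for the measure $\ve|\Gamma|^{-1}ds$, whose total mass is $L$. Thus $\|\cdot\|_2=\|\cdot\|_\ve$; the corresponding product is $\langle\cdot,\cdot\rangle$. Put
\[
\fa(u,\phi)=(\ve|\Gamma|)^{-1}(\nabla u,\nabla\phi)_\sigma,\qquad\fa(u)=\fa(u,u).
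\]
For $u\in X_n$ we have $u^l_{-1}=0$, so Lemma~\ref{lm:cell}(c) gives $\max_k|u_k^l|^2\le Cn\sum_kE_k^2\le C\fa(u)$. Moreover, $\ve\sum_kE_k^4\le C\fa(u)^2$. Parts (a) and (d) of the lemma therefore yield
\begin{equation}\label{eq:sob}
\|u^i\|_4^2+\|u^e\|_4^2\le C\fa(u),\qquad(1+\Lambda_\ve)\|[u]\|_2^2\le C\fa(u).
\end{equation}

The space $X_n$ is complete for the norm $\fa^{1/2}$. The jumps of its elements are dense in $L^2(\cG_n)$, as one sees from the functions $\phi\one_{Q_i}$. So $v\mapsto\min\{\fa(u):[u]=v\}$ is a closed, densely defined form. Let $A_\ve$ be its self-adjoint operator. Then $A_\ve\ge c(1+\Lambda_\ve)$, and \eqref{eq:weak} reads
\[
\partial_tv_\ve+A_\ve v_\ve=-I_{ion}(v_\ve,g_\ve).
\]
For $\mu\ge0$ we have $(A_\ve+\mu)^{-1}f=[u]$, where $u\in X_n$ solves
\begin{equation}\label{eq:res}
\fa(u,\phi)+\mu\langle[u],[\phi]\rangle=\langle f,[\phi]\rangle,\qquad\phi\in X_n.
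\end{equation}

The next lemma replaces the maximum principle.

\begin{lemma}\label{lm:infty}
For all $t>0$, $\|e^{-tA_\ve}f\|_\infty\le Ct^{-19/20}\|f\|_8$.
\end{lemma}

\begin{proof}
\emph{Real spectral parameter.} Let $f$ be real and test \eqref{eq:res} with $\phi=(u-j)_+$, $j\ge0$. Since $[u][\phi]\ge[\phi]^2$,
\[
\fa(\phi)+\mu\|[\phi]\|_2^2\le\langle f,[\phi]\rangle .
\]
The function $[\phi]$ vanishes outside $\{\max(u^i,u^e)>j\}$. Let $\mathfrak m(j)$ be the measure of this set. Young's inequality gives the first of the following bounds, and H\"older's inequality with \eqref{eq:sob} gives the second, for $p>2$:
\[
\fa(\phi)\le C\mu^{-1}\|f\|_8^2\,\mathfrak m(j)^{3/4},\qquad
\fa(\phi)\le C\|f\|_p^2\,\mathfrak m(j)^{3/2-2/p}.
\]
Also, $(j'-j)^4\mathfrak m(j')\le C\fa(\phi)^2$ for $j'>j$, by \eqref{eq:sob}.

Stampacchia's lemma \cite[Lemme 4.1]{St} states the following. If a nonincreasing function $0\le\mathfrak m\le L$ satisfies $(j'-j)^4\mathfrak m(j')\le M^4\mathfrak m(j)^{b}$ for $j'>j\ge0$, with $b>1$, then it vanishes at $C(b,L)M$. Here $b=3/2$ or $b=3-4/p$. Arguing in the same way with $-u$, we obtain
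\begin{equation}\label{eq:stamp}
\|(A_\ve+\mu)^{-1}f\|_\infty\le C\mu^{-1/2}\|f\|_8,\qquad\|A_\ve^{-1}f\|_\infty\le C_p\|f\|_p\quad(p>2).
\end{equation}
These bounds extend to complex $f$.

\emph{Complex spectral parameter.} Let $\|f\|_8\le1$, $|\arg z|\le5\pi/6$ and $w=(A_\ve+z)^{-1}f$. By the spectral theorem and \eqref{eq:sob},
\[
\|w\|_2\le C(1+|z|)^{-1},\qquad\|w\|_4\le C\|A_\ve^{1/2}w\|_2\le C(1+|z|)^{-1/2}.
\]
For $p=32/15$, H\"older's inequality then gives $\|w\|_p\le C(1+|z|)^{-15/16}$. Since $w=A_\ve^{-1}(f-zw)$, it follows from \eqref{eq:stamp} that
\begin{equation}\label{eq:growth}
\|w\|_\infty\le C(1+|z|)^{1/16}.
\end{equation}

\emph{Interpolation in the angle.} Take $\psi\in L^2$ with $\|\psi\|_1\le1$, and put
\[
F(z)=(1+z)^{-1/16}\langle(A_\ve+z)^{-1}f,\psi\rangle .
\]
This function is holomorphic in the sector. It is bounded there by \eqref{eq:growth}, and $|F(z)|\le Cz^{-9/16}$ for $z>0$ by \eqref{eq:stamp}. Since $\arg z\,\log|z|$ is harmonic, the function
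\[
\log|F(z)|+\frac9{16}\Big(1-\frac{6\arg z}{5\pi}\Big)\log|z|
\]
is subharmonic for $0<\arg z<5\pi/6$. It is at most $C$ on both boundary rays and at most $C(1+|\log|z||)$ between them. By the Phragm\'en--Lindel\"of principle for a strip, in the variable $\log z$, it is at most $C$ throughout.

On the ray $\arg z=2\pi/3$ this gives $|F(z)|\le C|z|^{-9/80}$. Using \eqref{eq:growth} for $|z|\le1$, we conclude that $\|w\|_\infty\le C|z|^{-1/20}$ on this ray. The conjugate ray is treated in the same way. The lemma follows by integrating
\[
e^{-tA_\ve}=\frac1{2\pi i}\int e^{zt}(A_\ve+z)^{-1}dz
\]
along the two rays.
\end{proof}

\section{Auxiliary minimization problem}\label{sec:aux}

Let $\theta$ be the minimizer in \eqref{eq:lambda} whose outer trace has mean $0$ on $\Gamma$. Its inner trace then has mean $1$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
(\nabla\theta,\nabla\phi)_{\sigma,Y}=\lambda\int_\Gamma[\phi]\,ds,\qquad\phi\in X_\per .
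\end{equation}
By Lemma~\ref{lm:cell},
\begin{equation}\label{eq:theta}
\|\theta-\one_{Q_i}\|_{H^1(Y_i\cup Y_e)}+\|\theta-\one_{Q_i}\|_{\sigma,Y}+\|[\theta]-1\|_{L^2(\Gamma)}\le C\sqrt\lambda .
\end{equation}
Define the periodic vector field
\[
q=p_i(e_1+\nabla N_i)\ \text{ in }Q_i,\qquad q=-p_e(e_1+\nabla N_e)\ \text{ in }Q_e,\qquad q=0\ \text{ in }Q_m.
\]
By \eqref{eq:cell}, $(q,\nabla\theta)_{\sigma,Y}=0$. Also, $\|q\|^2_{\sigma,Y}=\aeff|\Gamma|$.

\begin{lemma}\label{lm:corr}
\begin{enumerate}[(i)]
\item For $l=i,e$ and $\phi\in H^1(Y_l)$, we have $\|q\phi\|_{L^2(Y_l)}\le C\|\phi\|_{H^1(Y_l)}$.
\item There is $\Phi\in X_\per$ with $\|\Phi\|_{L^\infty}+\|\nabla\Phi\|_{\sigma,Y}\le C$ and
\[
\|(\theta-p_e)e_1+\nabla\Phi-q\|_{\sigma,Y}+\|[\Phi]-\chi\|_{L^2(\Gamma)}\le C\sqrt\lambda .
\]
\item The numbers $b_l=\int_{Y_l}\sigma_l\,\partial_1\theta\,dy$, $l=i,e,m$, satisfy $|b_l|\le C\lambda$.
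\end{enumerate}
\end{lemma}

\begin{proof}
The function $H=y_1+N_l$ is harmonic in $Q_l$ and has zero Neumann data. It is therefore locally bounded up to the boundary: flatten the boundary, reflect, and apply Moser's estimate \cite[Theorem 8.17]{GT}. Testing its equation with $\phi^2H$, where $\phi$ has compact support, gives
\[
\int_{Q_l}\phi^2|\nabla H|^2dy\le4\int_{Q_l}H^2|\nabla\phi|^2dy.
\]
Extend $N_l$ by bi-Lipschitz reflections and a periodic partition of unity. We obtain a bounded periodic function $\widetilde N_l\in H^1_{\rm loc}(\rr^3)$. The last inequality survives these changes of variables, and functions in $H^1(Y_{l'})$ extend to $\rr^3$. Hence
\begin{equation}\label{eq:mult}
\|\phi\nabla\widetilde N_l\|_{L^2(Y_{l'})}\le C\|\phi\|_{H^1(Y_{l'})},\qquad l,l'\in\{i,e\}.
\end{equation}
This proves (i).

Let $\vartheta=\max(0,\min(1,\theta))$, which also satisfies \eqref{eq:theta}. Put $\Phi_i=\vartheta\widetilde N_i$ and $\Phi_e=(1-\vartheta)\widetilde N_e$. In $Y_i$ and $Y_e$ we apply \eqref{eq:mult} with $\phi=\vartheta-\one_{Q_i}$. In $Y_m$ we use $\kappa\le C\lambda$. This gives
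\begin{equation}\label{eq:Phil}
\|\nabla\Phi_l-\one_{Q_l}\nabla N_l\|_{\sigma,Y}\le C\sqrt\lambda,\qquad l=i,e.
\end{equation}
Take $\Phi=p_i\Phi_i-p_e\Phi_e$. Since $p_i+p_e=1$ and $[\Phi]=[\vartheta]\chi$, part (ii) follows from \eqref{eq:theta} and \eqref{eq:Phil}.

For $l=i,e$, we use \eqref{eq:cell}, \eqref{eq:Phil} and \eqref{eq:EL} in turn:
\[
b_l=-(\nabla N_l,\nabla\theta)_{\sigma,Y_l}=-(\nabla\Phi_l,\nabla\theta)_{\sigma,Y}+O(\lambda)=-\lambda\int_\Gamma[\Phi_l]\,ds+O(\lambda)=O(\lambda).
\]
Finally, $|b_m|\le C\sqrt{\kappa\lambda}\le C\lambda$.
\end{proof}

In the rest of this section we assume (E1), (E2) and $\kappa>0$. Let $w(s,\tau)$ be the minimizer in \eqref{eq:K}. Primes denote derivatives in $\tau$, and $\eta$ stands for $\eta(\rho_0e^{-\tau})$.

\begin{lemma}\label{lm:1d}
We have $c\sqrt\kappa\le K(s)\le CK_\kappa$, and $K_\kappa\to0$ as $\kappa\to0$. Moreover,
\begin{equation}\label{eq:w}
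S|w'|\le K,\qquad1-w\le K\tau/S,\qquad\sqrt\beta\,w\le CK,\qquad|\partial_sw|\le CK\tau .
\end{equation}
The quantity
\[
r_\kappa=K_\kappa^2+\int_\gamma\int_0^\infty\eta\,(Sw'^2+\beta w^2)\,d\tau\,ds
\]
is $o(K_\kappa)$, and it is $O(K_\kappa^2)$ under \eqref{eq:dini}.
\end{lemma}

\begin{proof}
We have $Sw''=\beta w$ with $c\kappa\le\beta\le1$. So $w$ is positive, decreasing and convex, $w\le e^{-c\sqrt\kappa\,\tau}$, and
\[
K=-Sw'(0)=\int_0^\infty\beta w\,d\tau\ge c\sqrt\kappa .
\]
This gives the first two bounds in \eqref{eq:w}. Testing \eqref{eq:K} with $(1-\tau/\tau_1)_+$ gives $K\le S/\tau_1+C(\tau_1)\kappa$ for every $\tau_1$. Hence $K_\kappa\to0$.

By (E2), $\beta(\tau')\ge c\beta(\tau)$ for $\tau'\ge\tau$. Therefore
\[
Kw(\tau)\ge-Sw'(\tau)w(\tau)=\int_\tau^\infty(Sw'^2+\beta w^2)\,d\tau'
\ge c\sqrt{\beta(\tau)}\int_\tau^\infty2|ww'|\,d\tau'=c\sqrt{\beta(\tau)}\,w(\tau)^2,
\]
which is the third bound.

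Let $s_1,s_2$ lie on the same component of $\gamma$. Put $k_j=\beta(s_j,\cdot)/S(s_j)$ and $z_j=1-w(s_j,\cdot)$, so that $-z_j''=k_j(1-z_j)$. By (E1) and (E2), $k_2\le Mk_1$ with $M=e^{C|s_1-s_2|}$. The bounded function $z=Mz_1-z_2$ vanishes at $0$ and satisfies
\[
-z''+k_2z=Mk_1(1-z_1)+Mk_2z_1-k_2\ge0 .
\]
Hence $z_2\le Mz_1$. It follows that $|\partial_sw|\le C(1-w)$, which gives the fourth bound. Dividing $z_2\le Mz_1$ by $\tau$ and letting $\tau\to0$, we see that the values of $K$ on one component are comparable. So $K(s)\le CK_\kappa$.

By \eqref{eq:w}, $Sw'^2+\beta w^2\le CK_\kappa^2$. Thus, for every $\tau_1$,
\[
r_\kappa\le CK_\kappa^2\Big(1+\int_0^{\tau_1}\eta\,d\tau\Big)+\eta(\rho_0e^{-\tau_1})K_\kappa .
\]
This proves the claims about $r_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
By Lemma~\ref{lm:1d}, it suffices to show that $|\Gamma|\lambda=K_\kappa+O(r_\kappa)$.

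In each sector of the tube $\rho<\rho_0$ we use the coordinates $s$, $\tau=\log(\rho_0/\rho)$ and $\alpha\in(0,1)$. Here $\alpha$ is the angle measured from the first side of the sector, divided by $\varphi_l(s,\rho)$. The tubular coordinates are orthogonal up to a relative error $O(\rho)$. By (E1), passing from $\varphi$ to $\alpha$ changes $\partial_\tau u$ and $\rho\,\partial_su$ by $O(\eta)\,\partial_\varphi u$. Consequently, in the sector $l=i,m,e$,
\begin{equation}\label{eq:metric}
\sigma|\nabla u|^2dy=(1+O(\eta))\,\sigma_l\big(\varphi_lu_\tau^2+\varphi_l^{-1}u_\alpha^2+\varphi_l\rho^2u_s^2\big)\,d\alpha\,d\tau\,ds .
\end{equation}
For $l=i,e$ we may and do replace $\varphi_l$ by $\varphi_l(s,0)$. We take $\rho_0$ so small that every term $O(\eta)$ below is at most $1/2$ in absolute value.

\emph{Upper bound.} Fix a periodic function $\Theta$ that equals $1$ in $Q_i$, $0$ in $Q_e$, and $1-\alpha$ in the myelin sector of the tube, and is Lipschitz in the rest of $Q_m$. To construct it, glue $1-\alpha$ to
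\[
\frac{\operatorname{dist}(y,Q_e)}{\operatorname{dist}(y,Q_i)+\operatorname{dist}(y,Q_e)}
\]
with a cut-off in $\rho_0<\rho<2\rho_0$.

By \eqref{eq:w}, there is $\delta=CK_\kappa$ such that $w\le\delta$ wherever $\beta=1$. For small $\kappa$ we have $\delta\le1/2$. Put
\[
\widehat w=\frac{(w-\delta)_+}{1-\delta},\qquad\zeta(s)=\frac{\sigma_i\varphi_i}{\sigma_i\varphi_i+\sigma_e\varphi_e}\Big|_{\rho=0}.
\]
Let $u=\zeta(1-\widehat w)+\widehat w\,\Theta$ in the tube and $u=\Theta$ outside it. Since $u=\zeta(s)$ near $\gamma$, we have $u\in X_\per$.

We have $\widehat w\le w$ and $|\widehat w'|\le|w'|/(1-\delta)$. By \eqref{eq:w}, $1-\widehat w+|u_s|\le CK_\kappa\tau$. The terms in \eqref{eq:metric} are estimated as follows.
\begin{itemize}
\item By the choice of $\zeta$, the $\tau$-derivatives in the sectors $i$ and $e$ together give $S\widehat w'^2$.
\item In the myelin sector, the $\tau$-derivative gives at most $C\kappa\widehat w'^2$. The $\alpha$-derivative gives $\kappa\widehat w^2/\varphi_m=\beta\widehat w^2$, because $\beta<1$ wherever $\widehat w>0$.
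\item The $s$-derivatives contribute at most $CK_\kappa^2\int_0^\infty\tau^2e^{-2\tau}d\tau$.
\end{itemize}
The exterior of the tube contributes $O(\kappa)=O(K_\kappa^2)$. Hence $\|\nabla u\|^2_{\sigma,Y}\le K_\kappa+Cr_\kappa$. Since
\[
0\le\int_\Gamma(1-[u])\,ds\le CK_\kappa\int_0^\infty\tau e^{-\tau}d\tau,
\]
normalizing $u$ gives $|\Gamma|\lambda\le K_\kappa+Cr_\kappa$.

\emph{Lower bound.} Let $z(s,\tau)$ be the mean of $\theta$ over $\alpha$ in the sector $i$, minus its mean in the sector $e$. By the Cauchy--Schwarz inequality,
\[
\sum_{l=i,e}\sigma_l\varphi_l\int_0^1\theta_\tau^2\,d\alpha\ge Sz'^2 .
\]
For a.e.\ $(s,\tau)$, $\theta$ is continuous along the arc that passes through the three sectors. So $|z|\le\sum_l\int_0^1|\theta_\alpha|\,d\alpha$, and
\[
\sum_{l=i,m,e}\frac{\sigma_l}{\varphi_l}\int_0^1\theta_\alpha^2\,d\alpha\ge\frac{z^2}{\sum_l\varphi_l/\sigma_l}\ge\frac{z^2}{\beta^{-1}+C}.
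\]

Let $M=\|\nabla\theta\|_{L^1(Y_i\cup Y_e)}$, and let $\rho$ denote the distance to $\gamma$ throughout $Y$. Since $1/\rho$ is integrable,
\[
M^2\le C\int_Y\min(\rho,\rho_0)\,\sigma|\nabla\theta|^2dy.
\]
We set this part of the energy aside and apply \eqref{eq:metric} to the rest. As $\rho\le\eta$, we get
\[
|\Gamma|\lambda\ge cM^2+\int_\gamma\int_0^\infty(1-C\eta)\Big(Sz'^2+\frac{z^2}{\beta^{-1}+C}\Big)d\tau\,ds .
\]
By Young's inequality, the integrand is at least
\[
2(Sw'z'+\beta wz)-(1+2C\eta)(Sw'^2+\beta w^2+C\beta^2w^2).
\]
For a.e.\ $s$ we have $z(s,\cdot)\in H^1(0,\infty)$, so $\int_0^\infty(Sw'z'+\beta wz)\,d\tau=Kz(s,0)$. Since $\beta\le1$, \eqref{eq:w} gives $\beta w\le CK$. Hence $\int_0^\infty\beta^2w^2d\tau\le CK\int_0^\infty\beta w\,d\tau=CK^2$. Therefore
\[
|\Gamma|\lambda\ge cM^2+K_\kappa+2\int_\gamma K(s)\big(z(s,0)-1\big)\,ds-Cr_\kappa .
\]
The traces of $\theta$ have means $1$ and $0$ on $\Gamma$. The Poincar\'e and trace inequalities in $W^{1,1}$ thus give $\|z(\cdot,0)-1\|_{L^1(\gamma)}\le CM$. Since $cM^2-CK_\kappa M\ge-CK_\kappa^2$, we conclude that $|\Gamma|\lambda\ge K_\kappa-Cr_\kappa$.
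\end{proof}

\begin{proof}[Proof of the asymptotics in Corollary~\ref{cor}]
(i) For small $\kappa$ we have $\beta=\beta_0(1+O(\eta))$, where $\beta_0=\kappa/\varphi_m(s,0)$. With $\beta_0$ in place of $\beta$, the minimum in \eqref{eq:K} equals $\sqrt{S\beta_0}$. Both minimizers lie between $0$ and $1$. Testing each problem with the minimizer of the other gives
\[
|K-\sqrt{S\beta_0}|\le C\kappa\int_0^\infty\eta\,d\tau\le C\kappa .
\]

For (ii) and (iii), the test function $(1-\tau/\tau_1)_+$ and the bounds \eqref{eq:w} give, for every $\tau_1>0$,
\[
K\le\frac S{\tau_1}+\int_0^{\tau_1}\beta\Big(1-\frac\tau{\tau_1}\Big)^2d\tau,\qquad
1\le\frac{K\tau_1}S+\frac{CK}{\sqrt{\beta(\tau_1)}} .
\]
In case (ii), take $\tau_1=r^{-1}\log(1/\kappa)$. Then $\beta\asymp e^{-r(\tau_1-\tau)}$ on $(0,\tau_1)$, so $K=S/\tau_1+O(\tau_1^{-2})$. In case (iii), take $\tau_1=\kappa^{-1/(2+r)}$. Then $\beta\le C\tau_1^{-2}$ on $(0,\tau_1)$ and $\beta(\tau_1)\asymp\tau_1^{-2}$, so $K\asymp1/\tau_1$. In all three cases it remains to apply Theorem~\ref{th:edge}.
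\end{proof}

\section{Justification of the macroscopic model}\label{sec:just}

We compare the two problems in the space $\cH=L^2((0,L)\times\Gamma;\,|\Gamma|^{-1}dx_1ds)$. Define isometries $\cT:L^2(\cG_n)\to\cH$ and $J:L^2(0,L)\to\cH$ by
\[
(\cT v)(x_1,y)=v(y+\lfloor x_1/\ve\rfloor e_1),\qquad(JW)(x_1,y)=W(x_1).
\]
Let $A_0=\Lambda_\ve-\aeff\partial^2_{x_1}$ with Dirichlet conditions. Put $\mu_0=1+\Lambda_\ve$ and
\[
\cR_\ve(z)=\cT(A_\ve+z)^{-1}\cT^*,\qquad\cR_0(z)=J(A_0+z)^{-1}J^* .
\]

\begin{lemma}\label{lm:res}
For $\mu\ge\mu_0$, we have $\|\cR_\ve(\mu)-\cR_0(\mu)\|\le C\ve/\sqrt\mu$.

Suppose in addition that $\ve^2\mu\le1$, and let $f\in\cH$. Let $u$ solve \eqref{eq:res} with right-hand side $\cT^*f$. Put $W=(A_0+\mu)^{-1}J^*f$, $U(y_1)=W(\ve y_1)$, $\zeta_n=\min(1,y_1,n-y_1)$ and
\[
u^*=(\theta-p_e)U+\zeta_n\Phi U'\qquad(0<y_1<n).
\]
Then $u^*\in X_n$ and $\fa(u-u^*)\le C\ve\mu^{-1/2}\|f\|_\cH^2$.
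\end{lemma}

\begin{proof}
Put $h=\ve\sqrt\mu$, so that $\lambda\le h^2$. If $h\ge1$, both operators have norm at most $1/\mu\le\ve/\sqrt\mu$. So let $h\le1$. By density we may take $f$ real and continuous; then $U\in C^2[0,n]$.

Set $F(\xi,y)=\ve^2f(\ve\xi,y)$ and normalize $\|F\|_{L^2((0,n)\times\Gamma)}=1$. This means that $\ve^3|\Gamma|\,\|f\|_\cH^2=1$. Let $\overline F(\xi)$ be the mean of $F(\xi,\cdot)$ over $\Gamma$. Then
\begin{equation}\label{eq:U}
(h^2+\lambda)U-\aeff U''=\overline F,\qquad U(0)=U(n)=0 .
\end{equation}
With $L^2(0,n)$ norms and $M_k=\max_{[k,k+1]}|U'|$, we have
\begin{equation}\label{eq:Ub}
h^2\|U\|+h\|U'\|+\|U''\|\le C,\qquad\sum_kM_k^2\le Ch^{-2},\qquad\max_kM_k^2\le Ch^{-1}.
\end{equation}
The last bound holds because $U'$ has a zero, so that $\max|U'|^2\le2\|U'\|\|U''\|$.

In the Hilbert space $L^2(Q\cap\{0<y_1<n\};\sigma\,dy)^3\times L^2(\cG_n;ds)$ consider
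\[
\cD\phi=(\nabla\phi,\,h[\phi])\quad(\phi\in X_n),\qquad Z=(U\nabla\theta+U'q,\ hU).
\]
The equation for $u$ becomes
\[
(\cD u,\cD\phi)=\ell(\phi):=\sum_k\int_k^{k+1}\!\!\int_\Gamma F(\xi,y)\,[\phi](y+ke_1)\,ds\,d\xi .
\]
We show that $Z$ has almost the right energy, is almost of the form $\cD\phi$, and almost satisfies this equation.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:s1}
\|Z\|^2=|\Gamma|\int_0^n\big((h^2+\lambda)U^2+\aeff U'^2\big)d\xi+O(h^{-1}).
\end{equation}
For a periodic measure $\mathfrak n$ and a function $\psi(y_1)$, the integral $\int\psi\,d\mathfrak n$ over $n$ cells differs from $\mathfrak n(Y)\int_0^n\psi$ by at most $|\mathfrak n|(Y)\,\|\psi'\|_{L^1}$. We apply this to the densities $\sigma|\nabla\theta|^2$, $\sigma q\cdot\nabla\theta$, $\sigma|q|^2$ and to $h^2ds$ on $\cG$. Their masses per cell are $\lambda|\Gamma|$, $0$, $\aeff|\Gamma|$ and $h^2|\Gamma|$. By \eqref{eq:Ub}, the total error is at most
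\[
C\Big(h^2\|U\|\|U'\|+\sqrt\lambda\,\big(\|U'\|^2+\|U\|\|U''\|\big)+\|U'\|\|U''\|\Big)\le Ch^{-1}.
\]

\emph{Step 2.} We claim that
\begin{equation}\label{eq:s2}
\|\cD u^*-Z\|^2\le Ch^{-1}.
\end{equation}
The first component of $\cD u^*-Z$ is
\[
U'\big((\theta-p_e)e_1+\nabla\Phi-q\big)+(\zeta_n-1)U'\nabla\Phi+(\zeta_nU')'\Phi\,e_1 .
\]
By Lemma~\ref{lm:corr}(ii), its squared norm is at most $C(\lambda\sum_kM_k^2+\max_kM_k^2+\|U''\|^2)\le Ch^{-1}$. The second component is $h([\theta]-1)U+h\zeta_n[\Phi]U'$. By \eqref{eq:theta}, its squared norm is at most $Ch^2(\lambda h^{-4}+h^{-2})\le C$.

\emph{Step 3.} We claim that
\begin{equation}\label{eq:s3}
|(Z,\cD\phi)-\ell(\phi)|\le C\|\cD\phi\|,\qquad\phi\in X_n.
\end{equation}
Let $\|\cD\phi\|=1$, and let $\phi^l_k,d_k,E_k$ refer to $\phi$. Then $\sum_kE_k^2\le1$ and $\sum_kd_k^2\le Ch^{-2}$.

By summation over periods, \eqref{eq:EL} and \eqref{eq:cell} hold on the whole cylinder for compactly supported test functions. Using the test functions $U\phi$ and $U'\phi$, respectively, we obtain
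\[
(Z,\cD\phi)=(h^2+\lambda)\int_{\cG_n}U[\phi]\,ds-\int U''\phi\,\sigma q_1\,dy-\int U'\phi\,\sigma\partial_1\theta\,dy=:I_1-I_2-I_3 .
\]
Test functions depending only on $y_1$ show that the following fluxes through a cross-section are constant in $y_1$. The flux of $\sigma q$ through the section of $Q_i$ is $p_ia_i=\aeff|\Gamma|$. Through the section of $Q_e$ it is $-p_ea_e=-\aeff|\Gamma|$. The flux of $\sigma\nabla\theta$ through the whole section is $b=b_i+b_e+b_m$.

In $I_1$, replace $U$ by its mean on each $(k,k+1)$. The error is at most $Ch^2\|U'\|\,h^{-1}\le C$. In $I_2$, replace $\phi$ by $\phi^l_k$ on $Y_l^k$. By Lemmas~\ref{lm:corr}(i) and \ref{lm:cell}(a), the error is at most $C\sum_k\|U''\|_{L^2(k,k+1)}E_k\le C$. Hence, by \eqref{eq:U} and Lemma~\ref{lm:cell}(a),
\[
I_1-I_2=|\Gamma|\sum_kd_k\int_k^{k+1}\overline F\,d\xi+O(1)=\ell(\phi)+O(1).
\]

To estimate $I_3$, write $\phi=\phi^e_k+d_k\one_{Q_i}+\phi'_k$ on $Y^k$. By Lemma~\ref{lm:cell}(a) and (b), $\|\phi'_k\|_{\sigma,Y^k}\le CE_k$. So the terms $\phi'_k$ contribute at most $C\sqrt\lambda\sum_kM_kE_k\le C$. By Lemma~\ref{lm:corr}(iii), the terms $d_k\one_{Q_i}$ contribute at most
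\[
\sum_k|d_k|\big(|b_i|M_k+C\sqrt\lambda\,\|U''\|_{L^2(k,k+1)}\big)\le Ch^{-1}(\lambda h^{-1}+\sqrt\lambda)\le C.
\]
The constants $\phi^e_k$ contribute
\[
b\sum_{k=0}^{n-1}\phi^e_k\big(U(k+1)-U(k)\big)=-b\sum_{k=1}^{n-1}U(k)\,(\phi^e_k-\phi^e_{k-1}).
\]
By Lemma~\ref{lm:cell}(c), this is $O(\lambda h^{-2})=O(1)$. Thus \eqref{eq:s3} holds.

\emph{Step 4.} Let $\Pi$ be the orthogonal projection onto the closed subspace $\cD X_n$. By \eqref{eq:s3}, $\|\Pi Z-\cD u\|\le C$. By \eqref{eq:s2}, $\|Z-\Pi Z\|^2\le Ch^{-1}$. By \eqref{eq:s1} and \eqref{eq:Ub}, $\|Z\|\le Ch^{-1}$. Therefore
\[
\|\cD u\|^2=\|Z\|^2+O(h^{-1}),\qquad\|\cD(u-u^*)\|^2\le Ch^{-1}.
\]
Divide these relations by $\ve|\Gamma|$, and recall that $(\ve|\Gamma|)^{-1}=\ve^2\|f\|_\cH^2$. The second gives the bound for $\fa(u-u^*)$. The first, together with \eqref{eq:s1}, gives
\[
\big|\big((\cR_\ve(\mu)-\cR_0(\mu))f,f\big)_\cH\big|\le C\ve^2h^{-1}\|f\|_\cH^2 .
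\]
Since both operators are self-adjoint, the lemma follows.
\end{proof}

Choose $c_0\in(0,1)$, independent of $\ve$ and $\kappa$, such that $A_\ve\ge2c_0\mu_0$ and $A_0\ge2c_0\mu_0$. Put $\cS_\ve(t)=\cT e^{-tA_\ve}\cT^*$ and $\cS_0(t)=Je^{-tA_0}J^*$.

\begin{lemma}\label{lm:semi}
For $t>0$, $\|\cS_\ve(t)-\cS_0(t)\|\le C\ve\,t^{-1/2}e^{-c_0\mu_0t}$.
\end{lemma}

\begin{proof}
Let $z=-c_0\mu_0+re^{\pm2\pi i/3}$ with $r>0$, and let $\mu=\mu_0+r$. Both $\cR_\ve$ and $\cR_0$ satisfy the resolvent identity, so
\[
\cR_\ve(z)-\cR_0(z)=\big(1+(\mu-z)\cR_\ve(z)\big)\big(\cR_\ve(\mu)-\cR_0(\mu)\big)\big(1+(\mu-z)\cR_0(z)\big).
\]
We have $|\mu-z|\le C\mu$, and $-z$ is at distance at least $c\mu$ from both spectra. The outer factors are therefore bounded. By Lemma~\ref{lm:res}, $\|\cR_\ve(z)-\cR_0(z)\|\le C\ve r^{-1/2}$. It remains to multiply by $e^{zt}$ and integrate along the two rays.
\end{proof}

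\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $I_{ion}$ and $\HH$ are bounded and globally Lipschitz. A contraction argument in $C([0,T];L^2)$ gives a unique mild solution of \eqref{eq:micro}. Since $A_\ve$ is self-adjoint and $v_\ve(0)=0$, it is a weak solution, and
\begin{equation}\label{eq:dt}
\int_0^T\|\partial_tv_\ve\|_2^2\,dt\le\int_0^T\|I_{ion}(v_\ve,g_\ve)\|_2^2\,dt\le C .
\end{equation}
The maps $\cT$ and $J$ commute with pointwise nonlinearities. Hence
\begin{align*}
\cT v_\ve(t)&=-\int_0^t\cS_\ve(t-t')\,I_{ion}(\cT v_\ve,\cT g_\ve)\,dt',\\
JV(t)&=-\int_0^t\cS_0(t-t')\,I_{ion}(JV,JG)\,dt'.
\end{align*}
The first formula gives $\|v_\ve\|_\ve\le C/\mu_0$.

Put $e(t)=\|\cT v_\ve-JV\|_\cH$ and $d(t)=\|\cT g_\ve-JG\|_\cH$. The gating equations give $d(t)\le C\omega(\ve)+C\int_0^te$. By Lemma~\ref{lm:semi},
\[
e(t)\le\frac{C\ve}{\sqrt{\mu_0}}+C\int_0^te^{-c_0\mu_0(t-t')}\big(e(t')+d(t')\big)dt'
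\le\frac{C\ve}{\sqrt{\mu_0}}+\frac{C\omega(\ve)}{\mu_0}+C\int_0^te(t')\,dt'.
\]
Gr\"onwall's inequality yields $e\le C(\ve+\omega(\ve))/\sqrt{\mu_0}$.

Duhamel's formula for $V$ also gives
\[
\|\partial_{x_1}V(t)\|_{L^2(0,L)}\le C\int_0^\infty r^{-1/2}e^{-c_0\mu_0r}dr\le C/\sqrt{\mu_0}.
\]
So the unfolding of $V|_{\Gamma_\ve}$ differs from $JV$ by at most $C\ve/\sqrt{\mu_0}$. This proves \eqref{eq:main} for $v_\ve$. On $\Gamma_\ve$ the functions $g_\ve$ and $G$ have the same initial values, so $\|g_\ve-G\|_\ve\le C\int_0^t\|v_\ve-V\|_\ve$. Thus \eqref{eq:main} holds in full.

Now consider general kinetics. Let $I_0=\max\{|I_{ion}(v,g)|:|v|,|g|\le B_0\}$. By Lemma~\ref{lm:infty}, there is $C_T$, independent of the kinetics, such that
\[
\int_0^T\|e^{-tA_\ve}\|_{L^8\to L^\infty}\,dt\le C_T .
\]
Put $B=\max\{B_0,\,C_T(L^{1/8}I_0+1)\}$, and take $B'\ge B_0$ from (H2). Replace $I_{ion}$ and $\HH$ by bounded, globally Lipschitz functions that agree with them for $|v|\le B$, $|g|\le B'+1$. This does not change $(V,G)$.

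The first part of the proof applies to the modified problem. Using \eqref{eq:main} and $\|f\|_8\le\|f\|_2^{1/4}\|f\|_\infty^{3/4}$, we find
\[
\|I_{ion}(v_\ve,g_\ve)\|_8\le L^{1/8}I_0+C(\ve+\omega(\ve))^{1/4}\le L^{1/8}I_0+1
\]
for $\ve\le\ve_0$, where $\ve_0$ does not depend on $\kappa$. Duhamel's formula then gives $|v_\ve|\le B$.

By \eqref{eq:dt}, $v_\ve$ is continuous in $t$ at almost every point of $\Gamma_\ve$. Hence (H2) shows that $|g_\ve|$ never reaches $B'+1$. So $(u_\ve,g_\ve)$ solves the original problem. Uniqueness among bounded solutions follows from (H1) and Gr\"onwall's inequality.
\end{proof}

\begin{proof}[End of the proof of Corollary~\ref{cor}]
By (H4), the maximum principle for the heat equation and Gr\"onwall's inequality,
\begin{equation}\label{eq:stab}
|V-v_0|+|G-g_0|\le C|\Lambda_\ve-\overline\Lambda|\qquad\text{on }[0,T]\times[0,L].
\end{equation}
For the stated choices of $\kappa$, we have $\Lambda_\ve=\overline\Lambda+O(\ve^2)$. The claim now follows from \eqref{eq:main}.
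\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Fix $\mu\ge1+\sup\Lambda_\ve$. For a.e.\ $t$, apply Lemma~\ref{lm:res} with
\[
f=\cT\big(\mu v_\ve-\partial_tv_\ve-I_{ion}(v_\ve,g_\ve)\big),
\]
for which $u=u_\ve$. By \eqref{eq:dt}, $f$ is bounded in $L^2(0,T;\cH)$. So the functions $W$ of the lemma are bounded in $L^2(0,T;H^2(0,L))$, and $\cT v_\ve-JW\to0$ in $L^2(0,T;\cH)$. The functions $V$ are also bounded in $L^2(0,T;H^2(0,L))$. By Theorem~\ref{th:main}, \eqref{eq:stab} and interpolation, both $W$ and $V$ converge to $v_0$ in $L^2(0,T;H^1(0,L))$.

Let $P$ be the orthogonal projection in $\cH$ that subtracts the mean over $y\in\Gamma$. By Lemmas~\ref{lm:cell}(a) and \ref{lm:res},
\[
\|P\cT[u_\ve-u^*]\|_\cH^2\le C\ve^2\fa(u_\ve-u^*)\le C\ve^3\|f\|_\cH^2 .
\]
On the nodes,
\[
[u^*]-V=([\theta]-1)W+\ve\zeta_n[\Phi]\,\partial_{x_1}W+(W-V).
\]
After applying $P\cT$, the last term has norm at most $C\ve\|W-V\|_{H^1}$. In the first two terms we replace $\zeta_n$ by $1$ and $[\Phi]$ by $\chi$, and we evaluate $W$ and $\partial_{x_1}W$ at the unfolded variable $x_1$. Since $\lambda=O(\ve^2)$, \eqref{eq:theta} and Lemma~\ref{lm:corr}(ii) show that this costs $O(\ve^{3/2})\|W\|_{H^2}$. Thus, in $L^2(0,T;\cH)$,
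\[
P\cT(v_\ve-V)=([\theta]-1)(y)\,W(x_1)+\ve\,(P\chi)(y)\,\partial_{x_1}W(x_1)+o(\ve).
\]
The two terms on the right are orthogonal, because $\int_0^LW\partial_{x_1}W\,dx_1=0$. The squared norm of the second is $\ve^2\varrho^2\int_0^T\!\int_0^L|\partial_{x_1}W|^2$. This proves the inequality. The same argument applies with $v_0$ in place of $V$.

If $I_{ion}(0,G_0)\not\equiv0$, then $v_0\not\equiv0$, and hence $\partial_{x_1}v_0\not\equiv0$. Let $Q_i$ be a circular cylinder, so that $N_i=0$, and suppose that $\varrho=0$. Then $N_e$ is constant on $\Gamma$, and $\partial_\nu N_e=-\nu_1=0$ there. By unique continuation, $N_e$ is constant in $Y_e$. Now \eqref{eq:cell} gives $\partial_1\one_{Q_e}=0$, so $Q_e$ is invariant under all axial translations. This proves the last assertion.
\end{proof}

\end{document}
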